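# A short proof of the reduction principle for peaks-over-threshold sums of long memory linear processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scheffel, Oesting and Stupfler proved an $L^r$ reduction principle, and from it a central limit theorem, for threshold-dependent functionals of long memory linear processes whose variance may be infinite. We give a short proof. One Taylor expansion at the origin bounds the conditional expectation of the remainder given the remote past, and a dyadic decomposition sums these bounds. The only result quoted in the proof of the reduction principle is the von Bahr–Esseen inequality. The proof also removes one of the original restrictions on the exponents. A small addition gains a full power of the threshold, which gives the optimal polynomial range of thresholds for exceedance counts in the infinite variance case.

## 1. Introduction

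### Setting

Let $(\varepsilon_t)_{t\in\mathbb Z}$ be i.i.d. copies of a centred random variable $\varepsilon$. Let $1<\alpha\le2$, $0<d<1-1/\alpha$ and $\beta=1-d$, and consider

$$X_t=\sum_{j\ge0}a_j\varepsilon_{t-j},\qquad a_j\sim c_a j^{-\beta},\quad c_a\neq0 .$$

Write $\langle x\rangle=1+|x|$, so that $\langle x+y\rangle\le\langle x\rangle\langle y\rangle$. Call a density $f$ *regular* if $f\in C^1$ and

$$|f'(x)|\le C\langle x\rangle^{-\alpha},\qquad |f'(x-y)-f'(x)|\le C|y|\langle x\rangle^{-\alpha}\qquad(x\in\mathbb R,\ |y|\le1).\tag{1}$$

Throughout we assume one of the following.

* **(i)** $\alpha=2$, $E\varepsilon^2<\infty$, and $\varphi(s)=Ee^{is\varepsilon}$ satisfies $|\varphi(s)|\le C\langle s\rangle^{-\delta}$ for some $\delta>0$.
* **(ii)** $\alpha<2$, $P(\pm\varepsilon>x)\sim (A/2)x^{-\alpha}$ for some $A>0$, and $\varepsilon$ has a regular density.

These are Assumptions 1 and 3 of [SOS25], except that [SOS25] also requires $\varepsilon$ to be symmetric with a $C^2$ distribution function. We impose these two extra conditions only when quoting the limit law of $\sum X_t$.

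For a measurable function $G$ put

$$c(G)=\frac{d}{dy}EG(X_0+y)\Big|_{y=0},\qquad R_n(G)=\sum_{t=1}^n\big(G(X_t)-EG(X_0)-c(G)X_t\big).$$

We write $\|\cdot\|_r$ for the $L^r(P)$ norm, and set

$$[G]_s=\sup_x\frac{|G(x)|}{\langle x\rangle^{s}},\qquad \kappa=\kappa(\gamma,r)=1+\frac1r-\beta(1+\gamma).$$

### Known results

The main theorem of [SOS25] is the following bound. The limit theorems of that paper are derived from it.

**Theorem A** ([SOS25, Theorem 3.3]). *Suppose $|G_n(x)|\le C\langle x\rangle^{\gamma_G}\mathbf 1\{x>u_n\}$, where $\gamma_G\ge0$ and $1\le u_n\to\infty$. Suppose also that*

$$\gamma_G<\gamma<\min\Big\{\frac d{1-d},\ 1-\frac1{r(1-d)},\ \frac\alpha r-1\Big\},\qquad \frac1{1-d}<r<\alpha.\tag{2}$$

*Then $c(G_n)$ exists and*

$$\|R_n(G_n)\|_r\le C\Big(u_n^{\gamma_G-\gamma}n^{\kappa}+n^{1/r}\big(\|G_n(X_0)\|_r\vee|c(G_n)|\big)\Big)\le C'n^\kappa .$$

In [SOS25] the existence of $c(G_n)$ is stated before $\gamma_G$ is restricted. Some restriction is needed, since $EG_n(X_0)$ can be infinite, and Lemma A.4 there proves existence for $\gamma_G<d/(1-d)$. We obtain it for all $\gamma_G<\alpha$.

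The proof in [SOS25] follows the martingale method of Ho and Hsing [HH96, HH97], in the infinite variance form due to Koul and Surgailis [KS01]. It takes nine lemmas. The remainder is expanded into martingale increments, one for each lag. Each increment is split into three terms, and the first term into three cases. The argument also imports, from [KS01] and [GS99], weighted rates of convergence for the derivatives of the densities of truncated moving averages.

I know of no other proof of Theorem A. The multivariate sequel [SOS26] uses the same lag-by-lag expansion and has the same exponents and range of thresholds. For a fixed $G$, the limit theorem of [KS01] was extended by Wu [W03] and by Liu, Xiong and Xu [LXX23]. The latter use Fourier analysis and assume $G\in L^1\cap L^2(\mathbb R)$, which excludes $\mathbf 1\{x>u\}$. For a fixed $G$ and $\alpha<2$, the second-order scale $n^{1/(\alpha\beta)}$ appears in [KS18] and [LXX23].

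### What is new

The main contribution is the proof, in Section 2, of the following statement. It contains Theorem A.

**Theorem 1.** *Let $0<\gamma<d/(1-d)$ and $1/(1-d)<(1+\gamma)r<\alpha$. If $[G]_\gamma<\infty$, then $c(G)$ exists and*

$$\|R_n(G)\|_r\le C\,[G]_\gamma\, n^{\kappa}\qquad(n\ge1),$$

*where $C$ depends on neither $G$ nor $n$.*

The condition $\gamma<1-1/(r(1-d))$ in (2) is therefore unnecessary, as is the second term of the bound in Theorem A. The threshold enters only through the norm $[G_n]_\gamma$.

The idea is to estimate the whole conditional expectation given the remote past, instead of its martingale increments. This conditional expectation is exactly

$$h(T)-Eh(T)-T\,Eh'(T),$$

where $h$ is smooth and $T$ is small and centred. The expression vanishes when $h$ is affine, so it has size $\|T\|^{1+\gamma}$. No truncated densities have to be compared, and no infinite martingale expansion is needed.

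Section 3 deduces Theorem A, its optimised form and the central limit theorem of [SOS25]. Sections 4 and 5 are not needed for that purpose. They show that $[G]_\gamma$ can be replaced by $[G]_{1+\gamma}$, and that the resulting range of thresholds is sharp in case (ii).

## 2. Proof of Theorem 1

By linearity assume $[G]_\gamma\le1$. Put $p=1+\gamma$ and $q=pr$. The hypotheses read

$$1<p<1/\beta<q<\alpha .$$

Hence $\gamma<\alpha-1$ and $1<r<q<2$. Also $\kappa-1=p(1/q-\beta)<0$ and $\kappa-1/r=1-p\beta>0$. Constants $C$ depend only on the process and on $\gamma,r$.

The von Bahr–Esseen inequality [BE65, Theorem 2] states that, for martingale differences $D_i$ and $1\le s\le2$,

$$E\Big|\sum_i D_i\Big|^s\le2\sum_i E|D_i|^s.\tag{3}$$

Let $\mathcal F_t=\sigma(\varepsilon_j:j\le t)$. For $k\ge1$ split

$$X_0=W_k+T_k,\qquad W_k=\sum_{j<k}a_j\varepsilon_{-j},\qquad T_k=\sum_{j\ge k}a_j\varepsilon_{-j}.$$

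Since $E|\varepsilon|^q<\infty$ and $q\beta>1$, inequality (3) shows that all subsums of $\sum_j a_j\varepsilon_{-j}$ converge in $L^q$, with mean zero and uniformly bounded norms, and that

$$\|T_k\|_q\le Ck^{1/q-\beta}.\tag{4}$$

**Lemma 1 (smoothing).** *Beyond any given lag there is a finite set $J$ of lags such that $V=\sum_{j\in J}a_j\varepsilon_{-j}$ has a regular density. Fix such a $V$. If $g:\mathbb R\to\mathbb C$ is measurable and $[g]_\gamma\le1$, then $h(y)=Eg(V+y)$ is $C^1$ and*

$$|h(y)|+|h'(y)|\le C\langle y\rangle^\gamma\quad(y\in\mathbb R),\qquad |h'(y)-h'(0)|\le C|y|\quad(|y|\le1).\tag{5}$$

*Proof.* Condition (1) says that $f'$ is locally Lipschitz with $|f'|+|f''|\le C\langle x\rangle^{-\alpha}$ almost everywhere. It is therefore preserved by rescaling, and in case (ii) a single lag with $a_j\ne0$ will do.

In case (i) take at least $2+4/\delta$ lags with $a_j\neq0$, and let $\psi(s)=\prod_{j\in J}\varphi(a_js)$. As $\varphi'$ and $\varphi''$ are bounded, the product rule shows that $\psi,\psi',\psi''$ are all $O(\langle s\rangle^{-4})$. So $V$ has a $C^2$ density $f$ with bounded derivatives

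$$f^{(l)}(x)=\frac1{2\pi}\int(-is)^l\psi(s)e^{-isx}\,ds,\qquad l=1,2.$$

Two integrations by parts show that $x^2f^{(l)}(x)$ is bounded too. Thus $f$ is regular.

Now let $f$ be the density of $V$ in either case. We have $|h(y)|\le \langle y\rangle^\gamma E\langle V\rangle^\gamma$. Since $\langle x\rangle^{\gamma-\alpha}$ is integrable, dominated convergence shows that $h(y)=\int g(x)f(x-y)\,dx$ is $C^1$, with

$$h'(y)=-\int g(x)f'(x-y)\,dx=-\int g(x+y)f'(x)\,dx .$$

By (1), the first integral gives the bound on $h'(y)-h'(0)$ and the second gives the bound on $h'(y)$. ∎

**Lemma 2 (prediction).** *The derivative $c(G)$ exists and $|c(G)|+\|G(X_0)\|_r\le C$. The variables $\xi_t=G(X_t)-EG(X_0)-c(G)X_t$ satisfy*

$$\|\xi_t\|_r\le C,\qquad \|E[\xi_t\mid\mathcal F_{t-k}]\|_r\le Ck^{\kappa-1}\quad(k\ge1).$$

*Proof.* By stationarity take $t=0$. Fix $J$ and $V$ as in Lemma 1, let $k>\max J$, and write $T=T_k$. Put

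$$h(y)=EG(W_k+y)=Eg(V+y),\qquad\text{where } g(x)=EG(W_k-V+x).$$

Since $[g]_\gamma\le E\langle W_k-V\rangle^\gamma\le C$, the function $h$ satisfies (5), uniformly in $k$.

By independence, $EG(X_0+y)=Eh(T+y)$. By (5) we may differentiate under the expectation. So $c(G)$ exists and

$$c(G)=Eh'(T).$$

In particular $|c(G)|\le C$. Also $\|G(X_0)\|_r\le\|\langle X_0\rangle\|_q\le C$, so $\|\xi_0\|_r\le C$. This already proves the last claim for the finitely many $k\le\max J$.

For $k>\max J$, note that $T$ is $\mathcal F_{-k}$-measurable, while $W_k$ is centred and independent of $\mathcal F_{-k}$. Therefore

$$E[\xi_0\mid\mathcal F_{-k}]=h(T)-Eh(T)-T\,Eh'(T).\tag{6}$$

Because $ET=0$, the right side does not change when an affine function is subtracted from $h$. So we may replace $h$ by

$$\rho(y)=h(y)-h(0)-h'(0)y.$$

We have $|\rho'(y)|\le C|y|^\gamma$ for all $y$, by the second bound in (5) when $|y|\le1$ and by the first when $|y|>1$. Hence $|\rho(y)|\le C|y|^p$. By (4), the $L^r$ norm of (6) is at most

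$$2\|\rho(T)\|_r+\|T\|_r\,E|\rho'(T)|\le C\|T\|_q^{p}\le Ck^{p(1/q-\beta)}=Ck^{\kappa-1}.\tag{7}$$

∎

The last step is a dyadic argument of the kind used for moment inequalities in [PU05, PUW07, WZ08]. We need only an elementary version, and prove it in full.

**Lemma 3 (summation).** *Let $1<r\le2$ and $1/r<\kappa\le1$. Let $(\xi_t)$ be adapted to $(\mathcal F_t)$, with $\|\xi_t\|_r\le1$ and $\|E[\xi_t\mid\mathcal F_{t-k}]\|_r\le k^{\kappa-1}$ for all $t$ and all $k\ge1$. Then $\|\sum_{t=1}^n\xi_t\|_r\le Cn^\kappa$.*

*Proof.* Write $\xi_{t,k}=E[\xi_t\mid\mathcal F_{t-k}]$, and let $N$ be the power of two with $n/2<N\le n$. Telescoping gives

$$\xi_t=\xi_{t,N}+\sum_{k=1,2,4,\dots,N}D_{t,k},\qquad D_{t,k}=\xi_{t,\lfloor k/2\rfloor}-\xi_{t,k}.$$

By the triangle inequality, $\|\sum_{t=1}^n\xi_{t,N}\|_r\le nN^{\kappa-1}\le2n^\kappa$.

The variable $D_{t,k}$ is $\mathcal F_t$-measurable, with $E[D_{t,k}\mid\mathcal F_{t-k}]=0$ and $\|D_{t,k}\|_r\le3k^{\kappa-1}$. So, as $t\in\{1,\dots,n\}$ runs through one residue class modulo $k$, the $D_{t,k}$ are martingale differences. There are $k$ classes, each with at most $2n/k$ terms. By (3),

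$$\Big\|\sum_{t=1}^nD_{t,k}\Big\|_r\le k\,(4n/k)^{1/r}\cdot3k^{\kappa-1}\le12\,n^{1/r}k^{\kappa-1/r}.$$

As $\kappa>1/r$, the sum of these bounds over $k=1,2,4,\dots,N$ is at most $Cn^\kappa$. ∎

Since $R_n(G)=\sum_{t=1}^n\xi_t$, Lemmas 2 and 3 prove Theorem 1. ∎

## 3. Theorem A and the central limit theorem

**Proof of Theorem A.** Condition (2) implies the hypotheses of Theorem 1, and $[G_n]_\gamma\le Cu_n^{\gamma_G-\gamma}$. So $c(G_n)$ exists and

$$\|R_n(G_n)\|_r\le Cu_n^{\gamma_G-\gamma}n^\kappa .$$

This implies the first inequality. The second holds because $u_n\ge1$, $\kappa>1/r$, and $\|G_n(X_0)\|_r$ and $c(G_n)$ are bounded by Lemma 2. ∎

**The optimised bound** ([SOS25, Theorem 3.5]). The constants of that theorem can be written as

$$\gamma_0=\min\Big\{\frac d\beta,\ \frac{\alpha\beta-1}{\alpha\beta+1}\Big\},\qquad r_0=\frac{\alpha}{1+\gamma_0},\qquad\kappa_0=\kappa(\gamma_0,r_0).$$

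It asserts that $\|R_n(G_n)\|_{r_0}\le C_\eta n^{\kappa_0+\eta}$ for every $\eta>0$, provided $\gamma_G<\gamma_0$. This is Theorem 1 with $r=r_0$ and $\gamma$ slightly below $\gamma_0$.

Theorem 1 also allows $r=\alpha\beta$ with $\gamma$ slightly below $d/\beta$. This gives the exponent $1/(\alpha\beta)+\eta$ for every $d$, and $1/(\alpha\beta)<\kappa_0$ whenever $\alpha(1-d)(1-2d)<1$.

**The central limit theorem** ([SOS25, Corollary 3.6]). As in [SOS25], we quote the classical limit theorem for the linear process itself [BFGK13, Theorems 4.6 and 4.17]. Under the assumptions of [SOS25],

$$n^{-d-1/\alpha}\sum_{t=1}^nX_t\ \Rightarrow\ Z_\alpha,\tag{8}$$

where $Z_\alpha$ is nondegenerate. It is centred Gaussian in case (i) and symmetric $\alpha$-stable in case (ii).

Suppose $c(G_n)\ne0$ for large $n$ and $n^{\lambda-d-1/\alpha}/c(G_n)\to0$. Here $\lambda=\kappa$ in the setting of Theorem A, or $\lambda=\kappa_0+\eta$ in the setting of the optimised bound. Then $R_n(G_n)/(c(G_n)n^{d+1/\alpha})\to0$ in $L^r$ or $L^{r_0}$ respectively. By (8) and Slutsky's lemma,

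$$\frac{1}{c(G_n)\,n^{d+1/\alpha}}\sum_{t=1}^n\big(G_n(X_t)-EG_n(X_0)\big)\ \Rightarrow\ Z_\alpha .$$

This is the stated corollary, under either of its two sets of conditions.

## 4. Gaining a power of the threshold

**Theorem 2.** *Theorem 1 remains true with $[G]_{1+\gamma}$ in place of $[G]_\gamma$.*

For $G_n$ as in Theorem A this gives

$$\|R_n(G_n)\|_r\le Cu_n^{\gamma_G-\gamma-1}n^\kappa\qquad\text{whenever }\gamma_G\le1+\gamma.$$

In particular it covers the excesses $(x-u_n)_+$, which (2) excludes.

*Proof.* Let $[G]_p\le1$, with $p=1+\gamma$ as before. Only Lemma 2 has to be checked again.

Write $G(x)=(x+i)H(x)$, so that $[H]_\gamma\le\sqrt2$. Take two sums $V,V'$ as in Lemma 1 with disjoint sets of lags. Let $k$ exceed all these lags, and put $Y=W_k-V$. Then

$$h(y)=EG(W_k+y)=E[YH(W_k+y)]+E[VH(W_k+y)]+(y+i)\,EH(W_k+y).$$

By independence, the three expectations on the right equal $Eg_1(V+y)$, $Eg_2(V'+y)$ and $Eg_3(V+y)$, where

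$$g_1(x)=E[YH(Y+x)],\qquad g_2(x)=E[VH(W_k-V'+x)],\qquad g_3(x)=EH(Y+x).$$

All subsums are bounded in $L^p$, so Hölder's inequality gives $[g_l]_\gamma\le C$ for $l=1,2,3$. Each of the three expectations therefore satisfies (5). By the product rule, $h$ is $C^1$ and

$$|h(y)|+|h'(y)|\le C\langle y\rangle^p\quad(y\in\mathbb R),\qquad |h'(y)-h'(0)|\le C|y|\quad(|y|\le1).$$

As before, $c(G)=Eh'(T)$ exists and is bounded, and (6) holds. Also $\|\xi_0\|_r\le C$, because $pr=q$.

Treating $|y|\le1$ and $|y|>1$ separately, we get

$$|\rho(y)|\le C|y|^p,\qquad |\rho'(y)|\le C(|y|^\gamma+|y|^p).$$

For $|y|>1$ the first bound comes directly from $|\rho(y)|\le|h(y)|+|h(0)|+|h'(0)y|$. Since $\|T\|_q\le C$, estimate (7) still holds. Lemma 3 finishes the proof. ∎

The existence of $c(G)$ in this argument used only $1<p<\alpha$. So $c(G_n)$ exists whenever $\gamma_G<\alpha$, as claimed in Section 1.

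## 5. The range of thresholds for exceedance counts

We work in the setting of [SOS25, Corollary 3.8]. The assumptions of [SOS25] hold, the index $\nu=\sup\{s:E|\varepsilon|^s<\infty\}$ is finite, and the continuous density $f_X$ of $X_0$ is regularly varying with index $-\nu-1$. In case (ii), $\nu=\alpha$. For $b>0$ put

$$u_n=n^b,\qquad S_n=\sum_{t=1}^n\mathbf 1\{X_t>u_n\},\qquad s_n=f_X(u_n)\,n^{d+1/\alpha}.$$

That corollary gives $(S_n-ES_n)/s_n\Rightarrow Z_\alpha$ for $b<(d+1/\alpha-\kappa_0)/(\nu+1)$. The following bound is strictly larger:

$$b_*=\frac{d+1/\alpha-1/(\alpha\beta)}{\nu+1-1/\beta}.$$

**Theorem 3.** *If $0<b<b_*$, then $(S_n-ES_n)/s_n\Rightarrow Z_\alpha$. In case (ii), if $b_*<b<1/\alpha$, this sequence is not tight.*

We make no claim about $b=b_*$.

*Proof.* Put $L_n=(n^{1/\alpha}/u_n)^{1/\beta}$. By regular variation,

$$s_n/L_n=n^{(\nu+1-1/\beta)(b_*-b)+o(1)}.\tag{9}$$

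For $G_n=\mathbf 1_{(u_n,\infty)}$ we have $c(G_n)=f_X(u_n)$ and $[G_n]_p\le u_n^{-p}$. Given $\eta>0$, Theorem 2 with $r=\alpha\beta$ and $p$ slightly below $1/\beta$ yields $\|R_n(G_n)\|_r\le C_\eta L_nn^\eta$. If $b<b_*$ and $\eta$ is small, this is $o(s_n)$ by (9). The first claim now follows from (8).

For the second claim, (9) gives $s_n=o(L_n)$. Tightness would thus imply

$$(S_n-ES_n)/L_n\to0\quad\text{in probability}.\tag{10}$$

We refute (10) by the standard device of planting one large innovation. Note that $L_n\to\infty$ and $L_n=o(n)$. Changing the signs of both $(a_j)$ and $(\varepsilon_t)$ if necessary, assume $c_a>0$. Choose $j_0\ge1$ so that $a_j\ge c_aj^{-\beta}/2$ for $j\ge j_0$. Set

$$M=\lfloor n/2\rfloor,\qquad x_n=8n^{1/\alpha}/c_a,\qquad \pi_n=P(\varepsilon>x_n).$$

By (ii), $M\pi_n$ tends to a positive constant.

Let $I$ be uniform on $\{1,\dots,M\}$, and let $\varepsilon^*$ have the law of $\varepsilon$ given $\varepsilon>x_n$. Take them independent of each other and of $(\varepsilon_t)$. Replace $\varepsilon_I$ by $\varepsilon^*$, and call the resulting process and count $X_t^*$ and $S_n^*$. Relative to the original law, the law of the modified innovation sequence has density

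$$\Lambda=\frac1{M\pi_n}\sum_{t=1}^M\mathbf 1\{\varepsilon_t>x_n\},\qquad\text{and}\qquad E\Lambda^2\le1+\frac1{M\pi_n}\le C .$$

By the Cauchy–Schwarz inequality, (10) implies $(S_n^*-ES_n)/L_n\to0$ in probability. Hence $(S_n^*-S_n)/L_n\to0$ in probability.

On the other hand, $\varepsilon_I\le x_n/2$ with probability tending to one. On that event,

$$X^*_{I+j}-X_{I+j}=a_j(\varepsilon^*-\varepsilon_I)\ge2n^{1/\alpha}j^{-\beta}\qquad(j\ge j_0).$$

This difference is positive, and it is at least $2u_n$ when $j\le L_n$. The values before time $I$ are unchanged. So on that event, for large $n$,

$$S_n^*-S_n\ \ge\ \#\{j_0\le j\le L_n:\ |X_{I+j}|<u_n\}-j_0 .$$

The expected number of $j\in[j_0,L_n]$ with $|X_{I+j}|\ge u_n$ is at most $L_nP(|X_0|\ge u_n)=o(L_n)$. Therefore $S_n^*-S_n\ge(1-o_P(1))L_n$, a contradiction. ∎
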